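\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The complexity of the hit problem]{THE COMPLEXITY OF THE HIT PROBLEM FOR\\ THE POLYNOMIAL ALGEBRA OF $k$ VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ParP}{{\oplus}\mathsf P}
\newcommand{\EParP}{\exists{\cdot}{\oplus}\mathsf P}

\begin{document}

\begin{abstract}
We study the computational complexity of the hit problem for $\F[x_1,\ldots,x_k]$ over the mod 2 Steenrod algebra. For all $k$ and $n$, the admissible basis in degree $n$, and the expansion of any monomial in it, can be computed in time $2^{O(k^2)}(\log n)^2$. Under the exponential time hypothesis the order $k^2$ of the exponent is optimal, even for deciding whether a single monomial is hit. This decision problem is $\coNP$-hard and $\ParP$-hard, and we find its exact complexity class in generic degrees. Thus for each $k$ the admissible monomials form finitely many families, as Sum found for $k=4$, but no polynomial time criterion for hit monomials works for all $k$ unless $\mathsf P=\NP$.
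\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $P_k=\F[x_1,\ldots,x_k]$, with $\deg x_i=1$. This ring is the mod 2 cohomology of $(\mathbb RP^\infty)^k$, so the mod 2 Steenrod algebra $\A$ acts on it. The total square $Sq=\sum_iSq^i$ is the ring endomorphism with
$$Sq(x_i)=x_i+x_i^2 .$$
A polynomial is \emph{hit} if it lies in $\A^+P_k=\sum_{i>0}Sq^i(P_k)$. Peterson's \emph{hit problem} \cite{pe} asks for a description of the quotient
$$QP_k=P_k/\A^+P_k .$$
One wants a basis of it, and a rule which tells whether a given polynomial is hit. A general reference is Walker--Wood \cite{ww}.

Bases in all degrees were found by Peterson \cite{pe} for $k\leqslant2$, by Kameko \cite{ka} for $k=3$ and by Sum \cite{su1,su2} for $k=4$. Each answer is a finite list of families of \emph{admissible} monomials whose exponents depend on a few parameters. For $k=3$, Janfada \cite{ja} also gave a criterion for a monomial to be hit. The case $k=5$ is under active study \cite{su3}. Single degrees are often treated by elimination on all the monomials of that degree, as in \cite{ph}. In degree $n$ there are $\binom{n+k-1}{k-1}$ of them, which is exponential in the number of binary digits of $n$.

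For arbitrary $k$, Wood \cite{wo}, Singer \cite{si} and Silverman \cite{sl} gave conditions on the binary digits of the exponents which force a monomial to be hit. These conditions are not necessary. Carlisle and Wood \cite{cw} proved that $\dim(QP_k)_n$ is bounded in terms of $k$ alone. Crabb--Hubbuck \cite{ch}, Nam \cite{na} and Sum \cite{su2} studied generic degrees, in which the dimension is $\prod_{i=1}^k(2^i-1)$.

These results raise two questions. Can the computation of Kameko and Sum be carried out for every $k$, and at what cost? Is there a criterion for hit monomials, as easy to apply as those of Wood and Singer, which is necessary and sufficient for all $k$? We answer both. Exponents and degrees are always written in binary.

\begin{thm}\label{t1}
Let $p$ denote the number of binary digits of the degree $n$.

{\rm 1.} There is an algorithm which, given any $k$ and $n$, lists the admissible monomials of degree $n$ in $P_k$ and expands any given monomial of degree $n$ in this basis of $(QP_k)_n$. It runs in time $2^{O(k^2)}p^2$.

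{\rm 2.} Assume the exponential time hypothesis. Then there is a constant $\delta>0$ such that no algorithm decides in time $2^{\delta k^2}p^{O(1)}$ whether a monomial of degree $n$ in $P_k$ is hit.
\end{thm}

All implied constants in this paper are absolute. In a generic degree the basis has more than $2^{k(k-1)/2}$ elements. So part 2 says that testing one monomial can be as costly, up to a fixed power, as writing down the whole basis.

For fixed $k$, the algorithm gives a finite automaton which reads the digits of the exponents. It follows that the shape of the answer in \cite[Section 9]{su1} persists for any number of variables. The matrix of a monomial is recalled in Section \ref{s2}.

\begin{cor}\label{c1}
For every $k$, the matrices of the admissible monomials of $P_k$ form a finite union of families of the following kind. A family is given by fixed matrices $A_0,C_1,A_1,\ldots,C_t,A_t$. Its members are obtained by stacking $A_0$, then $s_1$ copies of $C_1$, then $A_1$, and so on, for arbitrary $s_1,\ldots,s_t\geqslant0$.
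\end{cor}

The next theorem has no hypothesis. The class $\EParP$, which contains both $\NP$ and $\ParP$, and the precise meaning of ``generic'' are explained in Section \ref{s2}.

\begin{thm}\label{t2}
The set of monomials which are not hit, in any number of variables, is hard for $\EParP$ under polynomial time many-one reductions. The set of such monomials of generic degree is complete for $\EParP$.
\end{thm}

\begin{cor}\label{c2}
Let the number of variables be arbitrary.

{\rm 1.} If the hit monomials can be recognized in polynomial time, then $\mathsf P=\NP$.

{\rm 2.} If the set of hit monomials is in $\NP$, that is, if being hit always has a short certificate which can be checked quickly, then $\NP=\coNP$.

{\rm 3.} If the set of monomials which are not hit is in $\NP$, then the polynomial hierarchy collapses to its second level.
\end{cor}

Section \ref{s2} collects the definitions and the results that we quote. In Section \ref{s3} we bound the indecomposables of $P_k$ over the finite subalgebras of $\A$. This bound controls the size of the algorithm of Section \ref{s4}. In Section \ref{s5} we construct monomials which are hit exactly when a given equation over $\F$ has no solution, and in Section \ref{s6} we encode Boolean formulas by such equations. Section \ref{s7} gives an example and says what remains open.

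\section{Preliminaries}\label{s2}

For $S\subset\{1,\ldots,k\}$ put $x_S=\prod_{a\in S}x_a$, and put $X_r=x_1\cdots x_r$. A monomial of $P_k$ has a unique expression
$$x=\prod_{j\geqslant0}x_{S_j}^{2^j}.$$
The characteristic vectors of $S_0,S_1,\ldots$ are the rows of the \emph{matrix} of $x$. Zero rows at the bottom may be added or omitted. Let $\tau(x)=(|S_0|,|S_1|,\ldots)$, and let $\sigma(x)$ be the sequence of exponents of $x$.

\begin{defn}[Kameko \cite{ka}]
Order the monomials lexicographically by $\tau$, and break ties lexicographically by $\sigma$. A monomial is \emph{admissible} if its class in $QP_k$ is not a linear combination of classes of smaller monomials.
\end{defn}

The classes of the admissible monomials form a basis of $QP_k$.

Kameko's map is the linear map $\kappa:P_w\to P_w$ which sends $X_wg^2$ to $g$ and kills every monomial having an even exponent. On $P_0=\F$ it is the identity. The Cartan formula gives
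\begin{equation}\label{e:kappa}
\kappa(q^2f)=q\,\kappa(f),\qquad \kappa\, Sq^{2i}=Sq^i\kappa,\qquad \kappa\, Sq^{2i+1}=0 .
\end{equation}
The Milnor operations $\mathsf Q_0=Sq^1$ and $\mathsf Q_l=[Sq^{2^l},\mathsf Q_{l-1}]$ act as derivations, with $\mathsf Q_lx_a=x_a^{2^{l+1}}$. In particular they commute with multiplication by squares.

\begin{thm}[Wood \cite{wo}]\label{wood}
If more than $k$ binary digits of $n+k$ equal $1$, then $(QP_k)_n=0$.
\end{thm}

\begin{defn}\label{generic}
Let $k\geqslant2$. We call $n$ a \emph{generic degree} for $P_k$ if
$$n=\sum_{r=1}^{k-1}(2^{d_r}-1),\qquad d_r-d_{r+1}\geqslant k\quad(1\leqslant r<k),\qquad d_k=0 .$$
\end{defn}

\begin{thm}[Nam \cite{na}; see also Sum \cite{su2}]\label{nam}
If $n$ is a generic degree for $P_k$, then $\dim(QP_k)_n=\prod_{i=1}^k(2^i-1)$.
\end{thm}

For complexity theory we refer to \cite{ab}. A language $L$ belongs to $\EParP$ if there is a polynomial time predicate $R$ such that
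$$y\in L\iff \text{for some $u$, the number of $w$ with $R(y,u,w)$ is odd}.$$
Here $u$ and $w$ are binary strings of prescribed polynomial lengths. Taking $w$ empty gives $\NP$, and taking $u$ empty gives $\ParP$. The following problem is complete for $\EParP$.
\begin{itemize}
\item[$(*)$] Given a 3-CNF formula $\psi(u,w)$, is there a value of $u$ for which the number of $w$ with $\psi(u,w)=1$ is odd?
\end{itemize}
Indeed, write $R(y,\cdot,\cdot)$ as a circuit and add to $w$ one variable for each gate. These variables are determined by the others, so the counts do not change.

By the sparsification lemma of Impagliazzo, Paturi and Zane \cite{ipz}, the \emph{exponential time hypothesis} can be stated as follows: for some $\delta_0>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\delta_0m})$.

\section{The indecomposables of $P_k$ over a finite subalgebra}\label{s3}

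For $j\geqslant0$ put
$$H_j=\sum_{0\leqslant l<j}Sq^{2^l}(P_k).$$
These are the relations allowed in Kameko's definition of a strictly inadmissible matrix with $j$ rows. The algorithm needs the following quantitative analogue of the boundedness theorem of Carlisle and Wood \cite{cw}.

\begin{thm}\label{bound}
If $m<(2k+1)2^j$, then $\dim(P_k/H_j)_m\leqslant2^{O(k^2)}$, uniformly in $j$ and $m$.
\end{thm}

We prove this by filtering $P_k$. By a \emph{factor} we mean a quotient $F/F'$, where $F'\subset F$ are graded $\A$-submodules of $P_k$. For $0\leqslant w\leqslant k$ put $h_w=9\cdot2^{k-w}-6$.

\begin{defn}
A factor $F/F'$ is \emph{principal of level $i$, rank $w$ and shift $d\geqslant 0$} if the following holds. There are a product $u$ of nonzero linear forms of $P_w$, each occurring at most $h_w$ times, and a linear bijection $\varphi:F/F'\to uP_w$ preserving homogeneity, such that
$$\varphi(Sq^{2^ia}f)=Sq^a\varphi(f),\qquad \deg f+k=2^i(\deg\varphi(f)+w)+d$$
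for all $a\geqslant0$ and all homogeneous $f\ne0$.
\end{defn}

The ideal $uP_w$ is an $\A$-submodule of $P_w$, because $Sq(\ell)=\ell(1+\ell)$ for a linear form $\ell$. The degrees of a principal factor lie in one class modulo $2^i$, so $Sq^b$ acts on it as zero unless $2^i$ divides $b$. Hence every graded $\A$-submodule of $uP_w$ pulls back to a graded $\A$-submodule between $F'$ and $F$. The module $P_k$ itself is principal of level $0$, rank $k$ and shift $0$.

We need three lemmas. The first uses the Moore determinant of the Milnor derivations, a device familiar from Adams--Wilkerson \cite{aw}.

\begin{lem}\label{moore}
Let $e$ be the product of all nonzero linear forms of $P_w$. Then $e^2\ker\kappa\subset\sum_{l<w}\mathsf Q_l(P_w)$.
\end{lem}

\begin{proof}
Write $\partial_a=\partial/\partial x_a$, so that $\mathsf Q_l=\sum_ax_a^{2^{l+1}}\partial_a$. The matrix $(x_a^{2^{l+1}})$, with $0\leqslant l<w$ and $1\leqslant a\leqslant w$, has determinant $e^2$, and its cofactors are squares. By Cramer's rule there are polynomials $c_{al}$ with
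$$e^2\partial_af=\sum_{l<w}c_{al}^2\,\mathsf Q_lf=\sum_{l<w}\mathsf Q_l(c_{al}^2f).$$
Now $\ker\kappa$ is spanned by the monomials $y$ in which some $x_a$ has an even exponent, and such a monomial equals $\partial_a(x_ay)$.
\end{proof}

\begin{lem}\label{refine}
Let $F/F'$ be principal of level $i$, rank $w$ and shift $d$. There are graded $\A$-submodules $F'\subset F_0\subset F_1\subset F$ with the following properties.

{\rm 1.} $F_0\subset F'+H_{i+k}$.

{\rm 2.} $F_1/F_0$ is principal of level $i+1$, rank $w$ and shift $d$.

{\rm 3.} $F/F_1$ has a filtration with at most $3\cdot2^k$ factors. Each is principal of level $i$, rank $w-1$ and shift $d+2^it$, for some $t$ with $1\leqslant t<2^{k+3}$.
\end{lem}

\begin{proof}
For $w=0$ take $F_0=F'$ and $F_1=F$. Suppose $w>0$. Let $u_0$ be the smallest product of linear forms whose square is divisible by $u$, and put $u_1=eu_0$. By \eqref{e:kappa}, $\kappa$ maps $u_1^2P_w$ onto $u_1P_w$, and the kernel $u_1^2\ker\kappa$ is an $\A$-submodule. Let $F_0$ and $F_1$ correspond to the submodules
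$$u_1^2\ker\kappa\ \subset\ u_1^2P_w$$
of $uP_w$. By Lemma \ref{moore},
$$u_1^2\ker\kappa\subset\sum_{l<w}\mathsf Q_l(u_0^2P_w)\subset\sum_{l<w}Sq^{2^l}(uP_w).$$
Thus $F_0\subset F'+\sum_{l<w}Sq^{2^{i+l}}(F)$, which gives part 1.

The map $\kappa\varphi$ induces a bijection $F_1/F_0\to u_1P_w$. It satisfies the two required equations at level $i+1$, by \eqref{e:kappa} and because $\deg g+w=2(\deg\kappa(g)+w)$ when $\kappa(g)\neq0$. The multiplicities in $u_1$ are at most $\lceil h_w/2\rceil+1$, and this is at most $h_w$ since $h_w\geqslant3$. This gives part 2.

Each nonzero linear form occurs two or three times in $u_1^2/u$. So we can pass from $uP_w$ to $u_1^2P_w$ in at most $3\cdot2^w$ steps $vP_w\supset\ell vP_w$, with $\ell$ a linear form. Write $v=\ell^{t-1}v_0$, where $\ell$ does not divide $v_0$. Then $1\leqslant t\leqslant h_w+3<2^{k+3}$. Denote by a bar the reduction to $P_w/(\ell)\cong P_{w-1}$. The map
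$$vP_w/\ell vP_w\longrightarrow\bar v_0P_{w-1},\qquad vg\longmapsto\bar v_0\bar g,$$
is bijective and lowers degrees by $t-1$. It commutes with the Steenrod squares, since $Sq(\ell^{t-1})\equiv\ell^{t-1}$ modulo $\ell^t$. As the rank drops by one, the shift grows by $2^it$. A nonzero linear form of $P_{w-1}$ has two preimages among the linear forms of $P_w$. So it occurs in $\bar v_0$ at most $2(h_w+3)=h_{w-1}$ times. This gives part 3.
\end{proof}

\begin{lem}\label{count}
Put $B=2k+3$. Let $c\leqslant k$, let $t_1,\ldots,t_c$ be positive integers less than $2^{k+3}$, and let $N,J\geqslant0$. There are at most $(kB)^c$ sequences $0\leqslant i_1\leqslant\cdots\leqslant i_c<J$ with
$$t_12^{i_1}+\cdots+t_c2^{i_c}\equiv N\pmod{2^J}.$$
\end{lem}

\begin{proof}
We may assume $c\geqslant1$. Let $v\leqslant J$ be maximal such that $2^v$ divides $N$. We claim that every solution has $i_1\leqslant v<i_1+cB$. The first inequality is clear.

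Put $i_{c+1}=J$. If $i_{l+1}-i_l<B$ for all $l\leqslant c$, then $v\leqslant J<i_1+cB$. Otherwise take the first $l$ with $i_{l+1}-i_l\geqslant B$. The sum $t_12^{i_1}+\cdots+t_l2^{i_l}$ is positive and less than $2^{i_l+B}$, and it is congruent to $N$ modulo $2^{i_l+B}$. Hence $v<i_l+B\leqslant i_1+cB$, as claimed.

So $i_1$ takes at most $kB$ values. Replace $N$ by the residue of $N-t_12^{i_1}$ and use induction on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If $j\leqslant k$, it is enough to note that $\dim(P_k)_m\leqslant(m+1)^k$. Suppose $J=j-k>0$. Starting from $P_k$, apply Lemma \ref{refine} repeatedly to every principal factor of level less than $J$. Each new principal factor has a higher level or a lower rank, so the process stops. We obtain a finite filtration of $P_k$ in which every factor $F/F'$ either satisfies $F\subset F'+H_j$ or is principal of level $J$. Factors of the first kind contribute nothing to $P_k/H_j$.

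The part of degree $m$ of a principal factor of level $J$ embeds in a single degree of $P_w$. That degree is at most $(m+k)/2^J<(2k+2)2^k$. So this part has dimension at most $((2k+2)2^k)^k$.

It remains to count the principal factors of level $J$ which are nonzero in degree $m$. Such a factor arises by $c\leqslant k$ drops of the rank, at levels $i_1\leqslant\cdots\leqslant i_c<J$. It is determined by these levels and by the choice of one of at most $3\cdot2^k$ factors at each drop. Its shift has the form $\sum_lt_l2^{i_l}$ with $1\leqslant t_l<2^{k+3}$, and must be congruent to $m+k$ modulo $2^J$. By Lemma \ref{count}, the number of these factors is at most
$$\sum_{c=0}^k(3\cdot2^k)^c\,(2^{k+3})^c\,(kB)^c=2^{O(k^2)}.\qedhere$$
\end{proof}

\section{The admissible monomials of $P_k$ in an arbitrary degree}\label{s4}

In this section we prove part 1 of Theorem \ref{t1} and Corollary \ref{c1}. Like Kameko \cite{ka} and Sum \cite{su1}, we build the admissible matrices one row at a time. In place of a list of forbidden submatrices, we keep a space of bounded dimension which records all the relations among the rows already read.

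Write $n=\sum_j\varepsilon_j2^j$ in binary, and put $n_j=\sum_{l<j}\varepsilon_l2^l$. The operations $Sq^i$ with $i<2^j$ commute with multiplication by $2^j$-th powers. Hence
$$M_j=\bigoplus_{c\geqslant0}(P_k/H_j)_{n_j+2^jc}$$
is a $P_k$-module under $q\cdot[f]=[q^{2^j}f]$. It is graded by the index $c$, which we call the \emph{carry}. Let $L_j$ be the part of $M_j$ of carry at most $2k$. By Theorem \ref{bound},
\begin{equation}\label{e:dim}
\dim L_j\leqslant2^{O(k^2)} .
\end{equation}
The $Sq^{2^l}$ generate $\A$. So if $2^j>n$, the part of $L_j$ of carry $0$ is $(QP_k)_n$.

Call a monomial \emph{$j$-short} if all its exponents are less than $2^j$ and its degree is congruent to $n$ modulo $2^j$. Its carry is then less than $k$. For a $j$-short monomial $f$ put
$$\gamma_j(f)=\big([f],\,[Sq^{2^j}f],\ldots,[Sq^{(k-1)2^j}f]\big)\in L_j^{\oplus k}.$$
Note that $Sq^{i2^j}f=0$ for $i\geqslant k$, because $\deg f<k2^j$. Let $\Gamma_j$ be the span of the vectors $\gamma_j(f)$, graded by the carry of $f$. Let $B_j$ be the set of $j$-short monomials whose class in $L_j$ is not a linear combination of classes of smaller $j$-short monomials. The classes of the elements of $B_j$ are linearly independent. If $2^j>n$, the elements of $B_j$ of carry $0$ are the admissible monomials of degree $n$.

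\begin{defn}
A \emph{table at stage $j$} consists of the following data, written in a homogeneous basis of $L_j$:

(a) the grading of $L_j$, and the action of $x_1,\ldots,x_k$ on the part of carry less than $2k$;

(b) a homogeneous basis of $\Gamma_j$;

(c) the list of the classes $[f]$, $f\in B_j$;

(d) for each pair of elements of $B_j$, the result ($<$, $=$ or $>$) of comparing their $\tau$-sequences, and of comparing each of their $k$ exponents.
\end{defn}

The table does not contain $j$, or the monomials of $B_j$ themselves. By \eqref{e:dim} it occupies $2^{O(k^2)}$ bits. The main result of this section is

\begin{thm}\label{step}
There is a procedure, independent of $j$, which computes a table at stage $j+1$ from the digit $\varepsilon_j$ and a table at stage $j$, in time $2^{O(k^2)}$. It also finds the following.

{\rm 1.} For each $S\subset\{1,\ldots,k\}$, a linear map $T_j(S):L_j\to L_{j+1}$ with $T_j(S)[f]=[fx_S^{2^j}]$ whenever $f$ is $j$-short and $fx_S^{2^j}$ is $(j+1)$-short.

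{\rm 2.} For each element of $B_{j+1}$, the entry $f$ of the list $B_j$ and the set $S$ such that this element is $fx_S^{2^j}$.
\end{thm}

We first show that (a) determines the whole module $M_j$.

\begin{lem}\label{present}
The module $M_j$ is the quotient of $P_k\otimes L_j$ by the submodule generated by the elements $x_a\otimes y+1\otimes x_a\cdot y$, where $1\leqslant a\leqslant k$ and $y\in L_j$ has carry less than $2k$.
\end{lem}

\begin{proof}
The module $\bigoplus_c(P_k)_{n_j+2^jc}$ is free on the $j$-short monomials. Its intersection with $H_j$ is generated by elements $Sq^{2^l}f$, where $l<j$ and $f$ is a monomial with all exponents less than $2^j$. These elements have carry at most $k$. So $M_j$ has a presentation whose generators and relations all have carry at most $k$.

Let $M$ be the quotient in the statement. The natural map $M\to M_j$ is bijective in carries at most $2k$, and $M$ is generated in these carries. Hence the generators of $M_j$ lift to generators of $M$ which satisfy the defining relations of $M_j$. This gives an inverse map.
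\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{present} we can compute $M_j$, with its module structure, in carries at most $4k+1$. This is linear algebra in a space of dimension at most $\binom{5k+1}{k}\dim L_j=2^{O(k^2)}$.

Let $M'$ be the part of $M_j$ whose carries have the form $2c+\varepsilon_j$. Grade it by $c$, and let $q\in P_k$ act on it as $q^2$ acts on $M_j$. Since $H_{j+1}=H_j+Sq^{2^j}(P_k)$, the module $M_{j+1}$ is the quotient of $M'$ by the submodule generated by the classes
\begin{equation}\label{e:rel}
[Sq^{2^j}(fx_S^{2^j})],\qquad f\text{ $j$-short of carry }c,\quad c+|S|\not\equiv\varepsilon_j\pmod 2 .
\end{equation}
The $(j+1)$-short monomials are the products $fx_S^{2^j}$ of the same form with $c+|S|\equiv\varepsilon_j$. In both cases the Cartan formula gives, in $M_j$,
\begin{equation}\label{e:cartan}
[Sq^{i2^j}(fx_S^{2^j})]=\sum_{a=0}^i Sq^a(x_S)\cdot[Sq^{(i-a)2^j}f].
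\end{equation}
For fixed $S$ and $i$, the right side is a known linear function of $\gamma_j(f)$. Apply it with $i=1$ to the basis vectors of $\Gamma_j$ of the appropriate parity. This gives the span of the classes \eqref{e:rel}, and hence (a) at stage $j+1$. Apply it with $i=0,2,\ldots,2k-2$ to the basis vectors of the other parity, and project to $M_{j+1}$. This gives a spanning set of $\Gamma_{j+1}$, and hence (b). No carry above $4k+1$ in $M_j$ is needed.

For $y\in L_j$ of carry $c$, let $T_j(S)y$ be the image of $x_S\cdot y$ in $L_{j+1}$ if $c<k$ and $c+|S|\equiv\varepsilon_j$, and let it be zero otherwise. This map has the property in part 1.

If $f'<f$ are $j$-short monomials of the same degree, then $f'x_S^{2^j}<fx_S^{2^j}$. So $f\notin B_j$ implies $fx_S^{2^j}\notin B_{j+1}$. Thus $B_{j+1}$ is contained in the set of $(j+1)$-short monomials $fx_S^{2^j}$ with $f\in B_j$. There are at most $2^k|B_j|$ of these candidates, and their classes are $T_j(S)[f]$.

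Two candidates $fx_S^{2^j}$ and $f'x_{S'}^{2^j}$ can be compared using (d). For the $\tau$-sequences, compare $\tau(f)$ with $\tau(f')$, and in case of a tie compare $|S|$ with $|S'|$. For the exponent of $x_a$, first check whether $a$ lies in just one of $S$ and $S'$, and otherwise compare the exponents in $f$ and $f'$. Go through the candidates in increasing order, and keep those whose class is independent of the earlier ones. The result is $B_{j+1}$, because the $(j+1)$-short monomials below a given one span the same space as the elements of $B_{j+1}$ below it. This gives (c), (d) and part 2.

Every step is linear algebra or sorting on data of size $2^{O(k^2)}$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{t1}]
At stage $0$ we have $M_0=P_k$ and $B_0=\{1\}$, and $\Gamma_0$ is spanned by $(1,0,\ldots,0)$. Apply Theorem \ref{step} for $j=0,\ldots,p-1$, and at each stage write out the monomials of $B_{j+1}$. This takes time $2^{O(k^2)}p^2$. The elements of $B_p$ of carry $0$ are the admissible monomials of degree $n$.

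Let $x=\prod_{j<p}x_{S_j}^{2^j}$ have degree $n$. Its first $j$ rows form a $j$-short monomial for every $j$, so its class in $(QP_k)_n\subset L_p$ is
$$[x]=T_{p-1}(S_{p-1})\cdots T_1(S_1)\,T_0(S_0)[1].$$
We express this vector in terms of the classes (c) by solving a linear system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Fix $k$, and regard a matrix as a word whose letters are its rows. Only finitely many tables occur, over all $n$ and $j$. Define a finite automaton whose states are the tables with one marked entry of the list (c), together with a rejecting state. It starts with the table at stage $0$. Suppose that it reads a row $S$ while the marked entry $f$ has carry $c$. The next binary digit of the degree is $\varepsilon\equiv c+|S|$ modulo $2$. The automaton passes to the next table for this digit. It marks $fx_S^{2^j}$ if that monomial is in $B_{j+1}$, and rejects for good otherwise. A state is accepting if $k$ further zero rows do not lead to rejection. A monomial with $s$ rows has degree less than $2^{s+k}$, so the automaton accepts exactly the matrices of admissible monomials.

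By Theorem \ref{wood}, the admissible monomials with $s$ rows lie in at most $(s+k+1)^k$ degrees. By \eqref{e:dim}, each degree contains a bounded number of them. So the accepted language is regular and has polynomial growth. Such a language is a finite union of sets of the form $A_0C_1^*A_1\cdots C_t^*A_t$, where the $A_i$ and $C_i$ are words \cite{syzs}.
\end{proof}

\section{The hit monomials of $P_k$ in generic degrees}\label{s5}

\begin{defn}
A \emph{block of rank $r$ and length $s$} is a homogeneous polynomial $f\in P_k$ of degree $r(2^s-1)$, given together with the numbers $1\leqslant r<k$ and $s\geqslant1$. We write $\langle f\rangle$ for the coefficient of $X_r^{2^s-1}$ in $f$. For $h\in P_k$ we put
$$f*h=f\,h^{2^s}.$$
Repeated $*$-products are bracketed from the right.
\end{defn}

If $f$ and $h$ are blocks of rank $r$, then so is $f*h$, and the lengths add. For $1\leqslant t<k$, regard $E_t=X_t^{2^k-1}$ as a block of rank $t$ and length $k$. For a block $f$ of rank $r$ put
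$$\widehat f=E_{k-1}*\cdots*E_{r+1}*f*E_r*\cdots*E_1 .$$
Its degree is generic, with $d_r-d_{r+1}=k+s$ and $d_t-d_{t+1}=k$ for $t\ne r$. If $f$ is a monomial, then so is $\widehat f$.

Let $G=(g_{aj})$ be a matrix over $\F$, with rows indexed by $r<a\leqslant k$ and columns by $1\leqslant j\leqslant r$. Substitute $\sum_jg_{aj}x_j$ for $x_a$ in $f$, for every $a>r$. We denote the coefficient of $X_r^{2^s-1}$ in the result by $f(G)\in\F$. The main result of this section is

\begin{thm}\label{embed}
The polynomial $\widehat f$ is hit if and only if $f(G)=0$ for every matrix $G$.
\end{thm}

The proof combines a lemma on blocks with a description of the functionals on $QP_k$ in a generic degree.

\begin{lem}\label{blocks}
Let $f$ be a block of rank $r$ and length $s$.

{\rm 1.} For any polynomial $h$ and any monomial $y$, the coefficient of $X_r^{2^s-1}y^{2^s}$ in $f*h$ is $\langle f\rangle$ times the coefficient of $y$ in $h$. In particular, $\langle f*h\rangle=\langle f\rangle\langle h\rangle$ and $(f*h)(G)=f(G)h(G)$ if $h$ is a block of rank $r$.

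{\rm 2.} An invertible linear substitution of $x_1,\ldots,x_r$ does not change $\langle f\rangle$.

{\rm 3.} If $s=1$ and $f$ is a product of $r$ linear forms, then $\langle f\rangle$ is the determinant of their coefficients at $x_1,\ldots,x_r$.
\end{lem}

\begin{proof}
A monomial of $f$ can contribute in part 1 only if its first $r$ exponents are congruent to $-1$ modulo $2^s$. Its degree is $r(2^s-1)$, so it must be $X_r^{2^s-1}$.

For part 2, note that $\langle f\rangle$ is the image of $f$ in the top degree of
$$P_k/(x_1^{2^s},\ldots,x_r^{2^s},x_{r+1},\ldots,x_k).$$
The substitution preserves this ideal. The top degree is one-dimensional over $\F$, so any automorphism acts trivially on it.

In part 3 the coefficient is a permanent, which equals the determinant modulo $2$.
\end{proof}

Let $n$ be generic, as in Definition \ref{generic}. For $h\in(P_k)_n$, let $z(h)$ be the coefficient in $h$ of the spike $\prod_rx_r^{2^{d_r}-1}$. Let $g\in GL_k(\F)$ act on $P_k$ by the substitution $x_a\mapsto\sum_jg_{aj}x_j$. Suppose that $f_r$ is a block of rank $r$ and length $d_r-d_{r+1}$ for each $r$. Then part 1 of Lemma \ref{blocks} gives
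\begin{equation}\label{e:prod}
z\big(g(f_{k-1}*\cdots*f_1)\big)=\prod_{r=1}^{k-1}\langle gf_r\rangle .
\end{equation}

The next proposition is known. The functionals $z\circ g$ and their relation to flags come from Crabb--Hubbuck \cite{ch}; see also \cite{na,ww}. We include the deduction from Theorem \ref{nam}.

\begin{prop}\label{flags}
A polynomial $h$ of generic degree is hit if and only if $z(gh)=0$ for all $g\in GL_k(\F)$.
\end{prop}

\begin{proof}
The number $\binom{2^d-1-i}{i}$ is even for $0<i<2^d$, so a spike does not occur in any hit polynomial. Also $g$ commutes with the Steenrod squares. Hence each $z\circ g$ is a functional on $(QP_k)_n$. By Theorem \ref{nam}, the dimension of this space is the number of complete flags in $\F^k$. Associate to $g$ the flag spanned by its columns $g_1,\ldots,g_k$, in this order. It suffices to find, for each flag, a polynomial $h$ such that $z(gh)=1$ exactly when $g$ has that flag. For then the functionals $z\circ g$ span the dual space.

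After a change of basis we may take the standard flag. Regard linear forms as functions on $\F^k$, so that $g\ell=\sum_j\ell(g_j)x_j$. Let $f_r$ be the $*$-product of the blocks $X_{r-1}\ell$ of length one, for
$$\ell=x_r,\ \ x_r+x_{r+1},\ \ldots,\ x_r+x_k .$$
There are at most $k$ of them, and we repeat the first until the length is $d_r-d_{r+1}$. Put $h=f_{k-1}*\cdots*f_1$.

Suppose that $g_1,\ldots,g_{r-1}$ span the standard subspace of dimension $r-1$. Then each $\ell$ above vanishes on them, and Lemma \ref{blocks} gives $\langle g(X_{r-1}\ell)\rangle=\ell(g_r)$. So $\langle gf_r\rangle=1$ exactly when the $r$-th coordinate of $g_r$ is $1$ and its later coordinates are $0$. This says that $g_1,\ldots,g_r$ span the standard subspace of dimension $r$. By \eqref{e:prod} and induction on $r$, the polynomial $h$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
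Let $\Delta_t(g)$ be the leading principal $t\times t$ minor of $g$. By \eqref{e:prod} and Lemma \ref{blocks},
$$z(g\widehat f\,)=\langle gf\rangle\prod_{t=1}^{k-1}\Delta_t(g).$$
Suppose that $f(G)=1$. Let $g$ fix $x_1,\ldots,x_r$ and send $x_a$ to $x_a+\sum_{j\leqslant r}g_{aj}x_j$ for $a>r$. Then all $\Delta_t(g)$ equal $1$, and $\langle gf\rangle=f(G)=1$. So $\widehat f$ is not hit.

Conversely, suppose that $\widehat f$ is not hit. By Proposition \ref{flags} there is a $g$ with $\langle gf\rangle=1$ and $\Delta_r(g)=1$. Follow $g$ by the map which sets $x_{r+1},\ldots,x_k$ equal to zero. The composite restricts to an invertible substitution of $x_1,\ldots,x_r$. Follow it by the inverse of that substitution. The resulting map fixes $x_1,\ldots,x_r$ and sends the other variables to linear forms in them, so it is given by a matrix $G$. By part 2 of Lemma \ref{blocks}, $f(G)=\langle gf\rangle=1$.
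\end{proof}

\section{The monomials associated with Boolean formulas}\label{s6}

In this section we prove part 2 of Theorem \ref{t1}, Theorem \ref{t2} and Corollary \ref{c2}. Both reductions use minors to impose conditions on the unknown matrix $G$, in the spirit of the classical von Staudt constructions.

Let $I\subset\{r+1,\ldots,k\}$ and $J\subset\{1,\ldots,r\}$ have the same size. The squarefree monomial $x_IX_r/x_J$ is a block of rank $r$ and length one. By Lemma \ref{blocks}, its value at $G$ is the minor of $G$ with rows $I$ and columns $J$. Taking the $*$-product with this block therefore adds the condition that this minor equals $1$. In this way we can impose the following conditions, each with one row of the matrix of the monomial:
\begin{itemize}
\item[(M1)] $g_{aj}=1$;
\item[(M2)] $g_{aj}g_{a'j'}+g_{aj'}g_{a'j}=1$;
\item[(M3)] $g_{aj}\ne g_{aj'}$, provided that another row of $G$ is forced by (M1) to consist of ones;
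\item[(M4)] $g_{aj}\ne g_{a'j}$, provided that another column of $G$ is forced by (M1) to consist of ones.
\end{itemize}
The last two are special cases of (M2).

\subsection{Satisfiability}

To reach the exponent $k^2$, we store a constant fraction of $k^2$ bits in $G$.

\begin{prop}\label{sat}
From a 3-CNF formula $\psi$ with $m$ clauses one can construct, in polynomial time, a monomial which is hit if and only if $\psi$ is not satisfiable. It has $k=O(\sqrt m)$ variables, and its degree is generic and has $O(m)$ binary digits.
\end{prop}

\begin{proof}
Write $\psi$ as a circuit of $O(m)$ NAND gates with two inputs each. For each gate take four unknowns $v_1,v_2,v_3,v_4\in\F$, subject to
$$v_2=1,\qquad v_1v_4+v_2v_3=1 .$$
Then $v_3=1+v_1v_4$. So $v_1$ and $v_4$ stand for the inputs of the gate, and $v_3$ for its output. Require $v_3=1$ at the last gate. Arrange the unknowns which stand for the same signal in a chain. For neighbours $v,v'$ in a chain, take a new unknown $v''$ and require $v\ne v''$ and $v''\ne v'$. The resulting system is solvable exactly when $\psi$ is satisfiable. It has $O(m)$ unknowns, and each of them occurs in at most two inequalities.

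Place the unknowns in distinct cells of a $2h\times2h$ array, with $h=O(\sqrt m)$, so that each gate occupies a square $\left(\begin{smallmatrix}v_1&v_2\\ v_3&v_4\end{smallmatrix}\right)$. The equations now have the form (M1) or (M2). An inequality between two cells of the same row has the form (M3).

Consider the inequalities between cells in different rows. Each row is involved in at most $4h$ of them. So we can colour them greedily with $8h$ colours, in such a way that two inequalities involving a common row get different colours. Add one new column to the array for each colour. Replace an inequality $g_{aj}\ne g_{a'j'}$ of colour $c$ by the three inequalities
$$g_{aj}\ne g_{ac},\qquad g_{ac}\ne g_{a'c},\qquad g_{a'c}\ne g_{a'j'} .$$
No other inequality uses the cells $(a,c)$ and $(a',c)$. So solvability is unchanged, and the new conditions have the form (M3) or (M4). Finally add a row and a column, and force them to consist of ones.

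We have obtained $O(m)$ conditions on the minors of a matrix $G$ with $2h+1$ rows and $r=10h+1$ columns. Put $k=12h+2$, and let $f$ be the $*$-product of the corresponding blocks. Then $f(G)=1$ for some $G$ exactly when $\psi$ is satisfiable. By Theorem \ref{embed}, $\widehat f$ is the required monomial. Its matrix has $k(k-1)+O(m)=O(m)$ rows.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{t1}]
In Proposition \ref{sat} we have $k^2\leqslant Cm$ for an absolute constant $C$. An algorithm with running time $2^{\delta k^2}p^{O(1)}$ would therefore decide satisfiability in time $2^{\delta Cm}m^{O(1)}$. For $\delta<\delta_0/C$ this contradicts the exponential time hypothesis.
\end{proof}

\subsection{The parity of the number of solutions}

Blocks of greater length extract arbitrary coefficients from products of linear forms. Over the integers such coefficients are hard to compute, by Valiant's theorem on the permanent \cite{va}. Modulo $2$ the permanent is easy, and we use the Frobenius map instead. If $q$ is a power of $2$ and $t$ does not occur in $A_1,\ldots,A_q$, then $(t+1)^q=t^q+1$ gives
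\begin{equation}\label{e:gadget}
[t^q]\ (t+1)^q(t+A_1)\cdots(t+A_q)=1+A_1\cdots A_q .
\end{equation}
Here and below, $[y]\,F$ denotes the coefficient of the monomial $y$ in $F$.

Let $\psi$ be a 3-CNF formula in the variables $b_1,\ldots,b_m$, with $\nu$ clauses, none of which repeats a literal. Let $q$ be the least power of $2$ greater than $\nu$. Take an indeterminate $y_C$ for each clause $C$, and two indeterminates $v_\lambda,t_\lambda$ for each of the $2m$ literals $\lambda=b_i,\bar b_i$. Put $Y_\lambda=\prod_{C\ni\lambda}y_C$ and
$$K_\lambda=(t_\lambda+1)^{2q-1-\deg Y_\lambda}\,(t_\lambda+v_\lambda)\prod_{C\ni\lambda}(t_\lambda+y_C).$$
For $\alpha\in\F^m$ put
$$F_\alpha=\prod_C(y_C+1)^3\prod_\lambda K_\lambda\prod_{i=1}^m(v_{b_i}+\alpha_iv_{\bar b_i}),\qquad
Z=\prod_Cy_C^4\prod_\lambda v_\lambda t_\lambda^q .$$

\begin{lem}\label{coef}
We have $\displaystyle[Z]\,F_\alpha=\sum_{\beta\in\{0,1\}^m}\psi(\beta)\prod_{i:\,\beta_i=1}\alpha_i$ in $\F$.
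\end{lem}

\begin{proof}
Apply \eqref{e:gadget} with the $A_i$ equal to $v_\lambda$, to the $y_C$ with $C\ni\lambda$, and otherwise to $1$. This gives $[t_\lambda^q]\,K_\lambda=1+v_\lambda Y_\lambda$. Next, for $b=b_i$,
$$[v_bv_{\bar b}]\ (v_b+\alpha_iv_{\bar b})(1+v_bY_b)(1+v_{\bar b}Y_{\bar b})=Y_{\bar b}+\alpha_iY_b .$$
Expand the product of these sums over $i$. There is one term for each assignment $\beta$, namely $\prod_{i:\,\beta_i=1}\alpha_i\cdot\prod_Cy_C^{e_C}$, where $e_C\leqslant3$ is the number of literals of $C$ which are true under $\beta$. Since $(y+1)^3=1+y+y^2+y^3$, the coefficient $[y_C^4]\,y_C^{e_C}(y_C+1)^3$ is $1$ if $e_C\geqslant1$, and is $0$ if $e_C=0$. The formula follows.
\end{proof}

\begin{prop}\label{parity}
From a 3-CNF formula $\psi(u,w)$ one can construct, in polynomial time, a monomial of generic degree which is hit if and only if, for every $u$, the number $N(u)$ of $w$ with $\psi(u,w)=1$ is even.
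\end{prop}

\begin{proof}
Let $u=(b_1,\ldots,b_{m_0})$ and $w=(b_{m_0+1},\ldots,b_m)$. Fix $\alpha_i=1$ for $i>m_0$. By Lemma \ref{coef},
$$[Z]\,F_\alpha=\sum_uN(u)\prod_{i:\,u_i=1}\alpha_i .$$
This is a multilinear polynomial in $\alpha_1,\ldots,\alpha_{m_0}$. It vanishes on all of $\F^{m_0}$ exactly when every $N(u)$ is even.

The polynomial $F_\alpha$ is a product of $D=3\nu+4mq+m$ affine linear factors, and $\deg Z=4\nu+2m+2mq\leqslant D$. Rename the indeterminates $x_1,\ldots,x_{r-1}$, and homogenize each factor with one more variable $x_r$. We obtain linear forms $\ell_1,\ldots,\ell_D$ in $x_1,\ldots,x_r$, and
$$[Z]\,F_\alpha=[Z']\,\ell_1\cdots\ell_D,\qquad\text{where } Z'=Z\,x_r^{D-\deg Z}.$$
Put $k=r+D+1$. Let $G_\alpha$ be the matrix whose row $r+i$ holds the coefficients of $\ell_i$, for $1\leqslant i\leqslant D$, and whose row $k$ consists of ones. Let $s$ be least with $2^s>D$. The monomial
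$$f_0=\frac{X_r^{2^s-1}}{Z'}\ x_{r+1}\cdots x_{r+D}$$
is a block of rank $r$ and length $s$, and $f_0(G_\alpha)=[Z]\,F_\alpha$.

Each of $\alpha_1,\ldots,\alpha_{m_0}$ appears as exactly one entry of $G_\alpha$. The other entries are constants, and every row contains a constant $1$. Prescribe the constant entries $1$ by (M1). Prescribe each constant entry $0$ by (M3), comparing it with a constant $1$ in its row. The matrices which satisfy these conditions are exactly the $G_\alpha$. Let $f$ be the $*$-product of $f_0$ and the blocks for these conditions. Then $f(G)=1$ for some $G$ exactly when $[Z]\,F_\alpha=1$ for some $\alpha_1,\ldots,\alpha_{m_0}$.

By Theorem \ref{embed}, $\widehat f$ is the required monomial. Both $k$ and the length of $f$, which is at most $s+r(k-r)$, are polynomial in the size of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Proposition \ref{parity} reduces the complete problem $(*)$ to the set of monomials which are not hit, and it produces only generic degrees. This proves the two hardness assertions.

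For membership, note that one can tell from the digits of $n+k$ whether $n$ is generic. Let $x=\prod_jx_{S_j}^{2^j}$ have generic degree. By Proposition \ref{flags}, $x$ is not hit exactly when $z(gx)=1$ for some $g\in GL_k(\F)$. We have
$$gx=\prod_j\prod_{a\in S_j}\Big(\sum_{r=1}^kg_{ar}x_r^{2^j}\Big).$$
So $z(gx)$ is the parity of the number of maps $\rho:\{(j,a):a\in S_j\}\to\{1,\ldots,k\}$ such that
$$g_{a,\rho(j,a)}=1\ \text{ for all }(j,a),\qquad\sum_{\rho(j,a)=r}2^j=2^{d_r}-1\ \text{ for all }r .$$
Both $g$ and $\rho$ have polynomial size. These conditions and the invertibility of $g$ can be checked in polynomial time. Hence the set of monomials of generic degree which are not hit belongs to $\EParP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By Theorem \ref{t2}, the set of hit monomials is $\coNP$-hard. This gives parts 1 and 2. Under the hypothesis of part 3, Theorem \ref{t2} gives $\ParP\subset\NP$. Toda's theorem \cite{to} states that the polynomial hierarchy is contained in $\mathsf{BP}\cdot\ParP$. It is therefore contained in $\mathsf{BP}\cdot\NP$, which lies in $\Pi_2^{\mathsf p}$ (see \cite{ab}).
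\end{proof}

\section{Final remark}\label{s7}

1. The difficulty is already visible with blocks of rank two. Take a graph on the vertices $1,\ldots,k$, where $k\geqslant3$ and $\{1,2\}$ is an edge. List its edges as $\{a_j,b_j\}$, $0\leqslant j<s$, and put
$$f=\prod_{0\leqslant j<s}(x_{a_j}x_{b_j})^{2^j}.$$
There are three nonzero linear forms in $x_1,x_2$, and two linear forms have determinant $1$ exactly when they are nonzero and distinct. By Theorem \ref{embed}, the graph is 3-colourable if and only if $\widehat f$ is not hit.

2. A monomial is not hit exactly when it belongs to some minimal set of monomial generators of the $\A$-module $P_k$. So Theorem \ref{t2} also applies to this property. For the same reason, the lower bounds apply to the problem of expanding a monomial in any basis of $QP_k$ whatever.

3. The lower bounds do not rule out a simple description of one particular basis. In generic degrees such a description is known \cite{na,su2}, and Theorem \ref{t2} shows that it does not lead to an efficient test for hit monomials unless $\mathsf P=\NP$. We have not obtained a closed formula for $\dim(QP_k)_n$. We also do not know whether computing this dimension, or deciding admissibility, is hard when $k$ varies. Part 1 of Theorem \ref{t1} gives an upper bound for both problems.

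\end{document}
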